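\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\arabic*)}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\bN}{\bar N}
\newcommand{\bG}{\bar G}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\ATP}{\mathsf{ATP}}
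\newcommand{\BFA}{\mathsf{BFA}}
\newcommand{\SCFA}{\mathsf{SCFA}}
\newcommand{\BSCFA}{\mathsf{BSCFA}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Prk}{\mathrm{Pr}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}

\begin{document}

\title{Subcomplete forcing and Aronszajn trees wider than the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs and Minden showed that under $\CH$, the bounded subcomplete forcing axiom is equivalent to the preservation of Aronszajn trees of height and width $\omega_1$ by subcomplete forcing. Fuchs removed $\CH$ by passing to width $2^\omega$. We characterize tree preservation at the next width, and we show that no amount of tree preservation yields the bounded forcing axiom there. Relative to a supercompact cardinal, it is consistent with $\CH$ that subcomplete forcing preserves Aronszajn trees of height $\omega_1$ and arbitrary width, while the forcing axiom for Namba forcing fails for antichains of size $\omega_2$. The same holds with $2^\omega=\omega_2$ and antichains of size $\omega_3$. In particular, tree preservation does not characterize the subcomplete forcing axiom.
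\end{abstract}
\maketitle

\section{Introduction}

This paper asks how much of the subcomplete forcing axiom $\SCFA$ can be recovered from its effect on trees. An \emph{$(\omega_1,{\le}\lambda)$-Aronszajn tree} is a tree of height $\omega_1$ with levels of size at most $\lambda$ and without a cofinal branch. Let $\ATP(\lambda)$ say that subcomplete forcing never adds a cofinal branch to such a tree, and let $\ATP(\infty)$ say that this holds for all $\lambda$. Let $\BFA(\P,\lambda)$ say that any $\omega_1$ maximal antichains of size at most $\lambda$ in the Boolean completion of $\P$ are met by a filter, and let $\BSCFA(\lambda)$ say that this holds for every subcomplete $\P$. Write $\cc=2^\omega$.

For uncountable $\lambda$, $\BSCFA(\lambda)$ implies $\ATP(\lambda)$. Fuchs and Minden \cite{FM} proved the converse for $\lambda=\omega_1$ under $\CH$, and they proved $\ATP(\lambda)$ outright for $\lambda<\cc$. Fuchs \cite{F} then showed in $\ZFC$ that $\ATP(\cc)$ and $\BSCFA(\cc)$ are equivalent. He obtained the same equivalence at any $\lambda=\lambda^\omega$ for classes of forcing notions that add no countable subsets of $\lambda$. This says nothing about the full class of subcomplete forcing above $\cc$, where such forcing does add countable sets. We settle that range. The first result, Theorem \ref{thm:next}, carries the characterization one cardinal further.

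\begin{thm*}
The following are equivalent.
\begin{enumerate}
\item $\ATP(\cc^+)$.
\item $\BSCFA(\cc)$ holds, and $\BFA(\P,\cc^+)$ holds for every subcomplete $\P$ which forces that $(\cc^+)^V$ has uncountable cofinality.
\end{enumerate}
\end{thm*}

One might hope to reach the remaining forcing notions by using still wider trees, and eventually to characterize $\SCFA$ by $\ATP(\infty)$. Our main result, which combines Theorems \ref{thm:CH} and \ref{thm:notCH}, is that this fails at the first possible cardinal.

\begin{thm*}
If a supercompact cardinal is consistent, then so is each of the following.
\begin{enumerate}
\item $\CH+\ATP(\infty)+\neg\BSCFA(\omega_2)$.
\item $2^\omega=\omega_2$, together with $\ATP(\infty)+\neg\BSCFA(\omega_3)$.
\end{enumerate}
In both models, the axiom fails for Namba forcing on $\cc^+$.
\end{thm*}

In these models, $\ATP(\lambda)$ holds and $\BSCFA(\lambda)$ fails for every $\lambda>\cc$. By \cite{F}, $\BSCFA(\lambda)$ is equivalent to the two-cardinal form of subcomplete generic $\Sigma^1_1$-absoluteness at $(\omega_1,\lambda)$, so that principle is separated from tree preservation as well.

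There are precedents for destroying only the part of a forcing axiom that concerns Namba forcing. For Martin's Maximum, $\MM$, this was done by Larson \cite{L} and Woodin using distributive forcing, and by K\"onig and Yoshinobu \cite{KY1,KY2} using $\omega_2$-closed forcing; see the introduction of \cite{KY2}. The fragment preserved there is the axiom for forcing with the countable covering property, whereas $\ATP(\infty)$ also constrains forcing that changes cofinalities. Zapletal \cite{Z} made $\BFA(\P,\omega_1)$ fail for Namba forcing under $\CH$, but then $\ATP(\omega_1)$ fails too. Our second model combines ideas from \cite{Z} and \cite{KY2}. The first needs a different construction, an iteration in which stationarily many stages are used to take a new kind of limit.

Section \ref{sec:Namba} recalls subcompleteness and proves what we need about Namba forcing. Section \ref{sec:limits} introduces point-finite limits and uses them to build a particular model of $\SCFA+\CH$. Section \ref{sec:trees} contains the theorems stated above.

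\section{Subcompleteness and Namba forcing}\label{sec:Namba}

We do not distinguish between a forcing notion $\P$ and its Boolean completion, and $\delta(\P)$ is the least size of a dense set. A transitive model $\bN$ is \emph{full} if there is a $\gamma$ such that $L_\gamma(\bN)\models\ZFC^-$ and every $f:x\to\bN$ in $L_\gamma(\bN)$ with $x\in\bN$ has its range in $\bN$. For $N=L^A_\tau$, we write $C^N_\varepsilon(X)$ for the least elementary submodel of $N$ including $X\cup\varepsilon$.

\begin{definition}[Jensen]\label{def:sc}
A cardinal $\theta$ \emph{verifies the subcompleteness} of $\P\in H_\theta$ if the following holds. Suppose that $H_\theta\sub N=L^A_\tau\models\ZFC^-$, $\theta<\tau$, and $\sigma:\bN\prec N$, where $\bN$ is countable, transitive and full and $\sigma(\bar\P,\bar\theta)=\P,\theta$. Let $\bar s\in\bN$, and let $\bG$ be $\bar\P$-generic over $\bN$. Then some condition in $\P$ forces that there is a $\sigma':\bN\prec N$ such that
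\begin{enumerate}
\item $\sigma'$ and $\sigma$ agree on $\bar s,\bar\P,\bar\theta$,
\item $\sigma'[\bG]\sub\dot G$,
\item $C^N_{\delta(\P)}(\ran\sigma')=C^N_{\delta(\P)}(\ran\sigma)$.
\end{enumerate}
$\P$ is \emph{subcomplete} if there is such a $\theta$.
\end{definition}

We always take $\bar s$ to be a tuple listing the preimages of all parameters under discussion. Note that an equality of hulls as in (3) persists when $\delta(\P)$ is replaced by a larger ordinal.

An \emph{iteration} is a chain $\seq{\B_i}{i\le j}$ of complete Boolean algebras, each a complete subalgebra of the later ones, with $\B_0$ trivial. A \emph{thread} is a sequence of nonzero $b_i\in\B_i$ that coheres under the canonical projections, and the \emph{inverse limit} is the completion of the poset of threads. In an \emph{RCS iteration}, the algebra at each limit $\lambda$ is the completion of the poset of those threads that are eventually constant or have a coordinate forcing $\cf(\lambda)=\omega$. The restriction of an RCS iteration to a closed set of indices is again one, and so is its quotient by a generic filter for one of its stages. See \cite{J,FS} for this material.

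\begin{fact}[Jensen \cite{J}]\label{fact:J}\leavevmode
\begin{enumerate}
\item Subcomplete forcing adds no reals and preserves stationary subsets of $\omega_1$. Countably closed forcing and Prikry forcing are subcomplete.
\item To prove subcompleteness, it suffices to treat those $\sigma$ that have a fixed additional parameter in their range. If $\P$ is subcomplete, then every sufficiently large $\theta$ verifies this. Whether $\theta$ does so depends only on $H_{|H_\theta|^+}$.
\item If $\P$ is subcomplete and forces $\dot\Q$ to be subcomplete, then $\P*\dot\Q$ is subcomplete.
\item Let $\seq{\B_i}{i\le j}$ be a strictly increasing RCS iteration. Suppose that for $i<j$, $\B_i$ forces that $\B_{i+1}/\dot G_i$ is subcomplete, and $\B_{i+1}$ forces $|\delta(\B_i)|\le\omega_1$. Then $\B_j$ is subcomplete.
\end{enumerate}
\end{fact}

We use two standard observations. First, if $\P$ is subcomplete and $p\in\P$, then the lottery sum of $\delta(\P)$ copies of $\P_{\le p}$ is subcomplete: add the index of the copy chosen by $\bG$ to $\bar s$. So our axioms may be applied below a condition. Second, if $\sigma[\bG]\sub G$, then $\sigma$ lifts to $\sigma^*:\bN[\bG]\prec N[G]$. Here $\bN[\bG]$ is full, and $N[G]$ is construed as a model $L^{A'}_\tau$ in which $N$ is definable. For $\varepsilon\ge\delta(\P)$,
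\begin{equation}\label{eq:hull}
C^{N[G]}_\varepsilon(\ran\sigma^*)\cap N=C^N_\varepsilon(\ran\sigma).
\end{equation}
Indeed, the right hand side $Y$ includes a dense subset of $\P$, so $Y[G]\cap N=Y$, and $Y[G]$ is the hull on the left.

\begin{definition}
Let $\nu>\omega_1$ be regular. \emph{Namba forcing} $\Nm_\nu$ consists of the nonempty subtrees of $\nu^{<\omega}$ in which every node has an extension with $\nu$ immediate successors, ordered by inclusion. For a stationary set $S\sub\nu$ of ordinals of cofinality $\omega$, $\bbS_S$ consists of the closed bounded subsets of $\nu$ all of whose members of cofinality $\omega$ lie in $S$, ordered by end extension.
\end{definition}

A generic filter for $\Nm_\nu$ determines an unbounded $c:\omega\to\nu$, and it consists of exactly those conditions that have $c$ as a branch. This is because, given a condition $T$, densely many conditions are either included in $T$ or have their stem outside $T$.

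Jensen proved that $\Nm_{\omega_2}$ is subcomplete under $\CH$. We need this at other cardinals, and also for $\bbS_S$, so we give a proof. It uses Jensen's liftup construction, with a game in place of his infinitary logic.

Let $\nu>\cc$ be regular, let $\theta$ be large, and let $\sigma,\bar s$ be as in Definition \ref{def:sc}, with $\sigma(\bar\nu)=\nu$. Fix an unbounded $\bar c:\omega\to\bar\nu$ and an enumeration $\seq{x_n}{n<\omega}$ of $\bN$, and put $Y=C^N_\nu(\ran\sigma)$. The game starts with $t_{-1}=\sigma\rest\{\bar s\}$. In round $n$, player I picks $(\zeta_n,y_n)\in\nu\times Y$. Player II answers with a finite partial elementary map $t_n\supseteq t_{n-1}$ from $\bN$ to $Y$ such that
\begin{itemize}
\item $x_n\in\dom t_n$ and $y_n\in C^N_\nu(\ran t_n)$,
\item for some $k$, $\bar c(0),\dots,\bar c(k)\in\dom t_n$ and $t_n(\bar c(k))>\zeta_n$.
\end{itemize}
She wins if she can always answer.

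\begin{lemma}\label{lem:game}
Player II has a winning strategy.
\end{lemma}

\begin{proof}
Let $\bar M=L_\gamma(\bN)$ witness fullness. Every function in $\bar M$ from an element of $\bN$ into $\bN$ belongs to $\bN$, and so does every subset in $\bar M$ of an element of $\bN$. Form the ultrapower $M$ whose elements are classes $[f,\xi]$, for $f\in\bar M$ with domain $\bar\nu$ and $\xi<\nu$. Here $[f,\xi]$ is a member of $[g,\zeta]$ iff $(\xi,\zeta)\in\sigma(\{(a,b)\mid f(a)\in g(b)\})$, and likewise for equality. \L o\'s's theorem gives $j:\bar M\prec M$. The map $[f,\xi]\mapsto\sigma(f)(\xi)$ identifies $j(\bN)$ with $Y$, and $j\rest\bN$ with $\sigma$. Thus $M$ is a possibly ill-founded $\omega$-model, and it contains all reals, as $Y$ does.

Replace each $x_n$ by $n$ in the domains of II's moves. The rules of the game are then defined from the structure $Y$, the ordinal $\nu$, and a real coding $\bar c$ and the elementary diagram of $\bN$. So $M$ computes them correctly. In $M$, say that a position with I to move has rank at most $\rho$ if he has a move all of whose legal answers have rank less than $\rho$. The \emph{canonical move} in a ranked position is the least one, in the well-order of $Y$, that witnesses its rank.

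Call a position \emph{safe} if it has no rank in $M$, or its rank is in the ill-founded part of $M$. In a safe position, every move of I has a safe answer. For otherwise the ranks of all answers would be in the well-founded part, and hence so would be their strict supremum in $M$, which bounds the rank of the position. So it suffices to show that the initial position is safe.

Suppose it is not. We show that II can answer canonical moves forever with restrictions of $\sigma$, which gives an infinite descending sequence in the well-founded part of $M$. Let the current position be $\sigma\rest a$, where $a$ is finite. In $\bar M$, each real defines a game by the same formula, with $\bN,\bar\nu$ in place of $Y,\nu$. Let $u$ be the set of canonical moves, in all these games, at ranked positions whose range is included in $a$. By fullness, $u\in\bN$, and $u$ has size at most the continuum there. By elementarity of $j$, the actual canonical move $(\zeta,y)$ lies in $\sigma(u)$. Since $|\sigma(u)|<\nu$, we have $y\in C^N_\nu(\{\sigma(u)\})$. Since $\bar\nu$ is regular in $\bN$, some $\bar c(k)$ exceeds all first coordinates of members of $u$, so $\sigma(\bar c(k))>\zeta$. Hence the restriction of $\sigma$ to $a\cup\{u,x_n,\bar c(0),\dots,\bar c(k)\}$ is a legal answer in round $n$.
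\end{proof}

\begin{corollary}\label{cor:sc}
If $\nu>\cc$ is regular, then $\Nm_\nu$ and all the forcing notions $\bbS_S$ are subcomplete.
\end{corollary}

\begin{proof}
Both have density at least $\nu$. Let $\sigma,\bar s,\bG$ be given. We consider plays in which II follows a winning strategy and $y_n=\sigma(x_n)$. For such a play, even in an outer model, $\sigma'=\bigcup_nt_n$ is elementary and satisfies (1) and (3) of Definition \ref{def:sc}.

For $\bbS_S$, take any $\bar c$. Choose $\delta\in S$ closed under the function that sends $\zeta_0,\dots,\zeta_n$ to $\max(\nu\cap\ran t_n)$, and let I play a sequence cofinal in $\delta$. Then $\sup\sigma'[\bar\nu]=\delta$, so $\bigcup\sigma'[\bG]\cup\{\delta\}$ is a condition below all of $\sigma'[\bG]$.

For $\Nm_\nu$, let $\bar c$ be the generic sequence of $\bG$. For a position $t$, let $w(t)$ be the longest initial segment of $t\circ\bar c$ that is defined. As I's next move varies, the answers $t'$ produce $\nu$ distinct sequences $w(t')\supseteq w(t)$. By regularity, there is a $v\supseteq w(t)$ such that $\nu$ many immediate successors of $v$ are initial segments of these sequences. Keep one answer for each such successor, and continue recursively. The initial segments of the sequences $w(t)$, for the positions $t$ that are kept, form a condition $T$. Each branch of $T$ is $\sigma'\circ\bar c$ for a play as above. If $T\in G$, apply this to the generic branch. That branch runs through $\sigma'(\bar T)$ for every $\bar T\in\bG$, so $\sigma'[\bG]\sub G$.
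\end{proof}

We now isolate a way of predicting what the unbounded subsets of $\nu$ look like after Namba forcing.

\begin{definition}
A nonempty subtree of $\nu^{<\omega}$ is \emph{$\nu$-splitting} if each of its nodes has $\nu$ immediate successors. A family $\mathcal R$ of fewer than $\nu$ subtrees of $\nu^{<\omega}$ is \emph{catching} if every $\nu$-splitting tree shares an infinite branch with some member of $\mathcal R$.
\end{definition}

The first part of the next lemma is the familiar determinacy argument of Rubin and Shelah \cite{RS}.

\begin{lemma}\label{lem:catch}
Let $\nu$ be regular, and let $\mathcal R$ be catching.
\begin{enumerate}
\item Every $\nu$-splitting tree has a $\nu$-splitting subtree included in a member of $\mathcal R$.
\item $\Nm_\nu$ forces that every unbounded subset of $\nu$ includes the range of a strictly increasing infinite branch of a member of $\mathcal R$.
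\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be $\nu$-splitting. For $R\in\mathcal R$, consider the game in which I plays $\zeta_n<\nu$, and II has to answer with $\eta_n>\zeta_n$ so that $\langle\eta_0,\dots,\eta_n\rangle\in W\cap R$. If II wins, her winning positions yield the desired subtree. The games are closed, so otherwise I has a winning strategy $\tau_R$ in each, which we view as a function of II's moves. Let $\tau(w)=\sup_R\tau_R(w)<\nu$. The tree of $w\in W$ such that $w(n)>\tau(w\rest n)$ for all $n<|w|$ is $\nu$-splitting and shares no branch with any $R$, a contradiction.

(2) Let $T$ force that $\dot d\sub\nu$ is unbounded. We build a $\nu$-splitting tree $W$ of increasing sequences, and conditions $T_w$ forcing $\ran w\sub\dot d$, starting with $T_\emptyset=T$. Given $T_w$, pick a node $v_w$ with $\nu$ immediate successors in $T_w$. For each of these, pick an extension of $T_w$ whose stem passes through it and which forces a specific ordinal $\eta$ into $\dot d$. Arrange that these ordinals are distinct and above $\ran w$. Put $w^\frown\eta$ into $W$, and call the chosen condition $T_{w^\frown\eta}$.

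By (1), there are $R\in\mathcal R$ and a $\nu$-splitting $U\sub W\cap R$. The downward closure of $\{v_w\mid w\in U\}$ is a condition below $T$. It forces that the generic sequence is $\bigcup_nv_{x\rest n}$ for a branch $x$ of $U$. Then every $T_{x\rest n}$ is in the generic filter, so $\ran x\sub\dot d$.
\end{proof}

\section{Point-finite limits and the subcomplete forcing axiom}\label{sec:limits}

Let $\Add$ be the poset of countable partial functions from $\omega_1$ to $2$. Suppose that an iteration of length $\omega$ adds Cohen subsets $a_0,a_1,\dots$ of $\omega_1$ along the way. We describe a limit of the iteration in which each countable ordinal belongs to only finitely many $a_n$.

\begin{definition}
Let $\A_0\sub\A'_0\sub\A_1\sub\A_1'\sub\cdots$ be a chain of complete subalgebras, where $\A'_n=\A_n\times\Add$. Let $\K_n$ be the poset of countable partial functions from $\omega_1$ to $[\omega\setminus n]^{<\omega}$. Recording separately whether $n\in k(\beta)$ embeds $\K_n$ densely into $\Add\times\K_{n+1}$. So, passing to completions,
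\[\bbC_n:=\A_n\times\K_n=\A'_n\times\K_{n+1}\]
is a complete subalgebra of $\bbC_{n+1}$. The \emph{point-finite limit} of the given chain is the inverse limit $\bbL$ of $\seq{\bbC_n}{n<\omega}$.
\end{definition}

Each $\A_n$ is a complete subalgebra of $\bbL$. If $K:\omega_1\to[\omega]^{<\omega}$ is the generic function for $\K_0$, then the Cohen set added by $\A'_n$ is $\{\beta\mid n\in K(\beta)\}$, as intended.

\begin{lemma}\label{lem:limit}
If $\A_0$ is subcomplete and each $\A'_n$ forces that $\A_{n+1}/\dot G$ is subcomplete, then $\bbL$ is subcomplete.
\end{lemma}

\begin{proof}
Let $\varepsilon=\delta(\bbL)$. This bounds the densities of all the algebras in the chain and of their quotients. Let $\theta$ be large enough to verify, or to be forced to verify, all the instances of subcompleteness assumed. Let $\sigma,\bar s,\bG$ be given, with the chain among the parameters, and enumerate $\bN$ as $\seq{x_n}{n<\omega}$. From $\bG$ we obtain the generic function $\bar K_n$ for $\bar\K_n$, and the Cohen function $\bar a_n$ added by $\bar\A'_n$. They have domain $\omega_1^{\bN}$, so they are conditions in $\K_n$ and $\Add$, and $\bar K_n$ corresponds to $(\bar a_n,\bar K_{n+1})$.

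We choose $b_n\in\A_n$, and $\A_n$-names for an embedding $\sigma_n:\bN\prec N$ and a finite set $e_n\sub\bN$. The projection of $b_{n+1}$ to $\A'_n$ will be $(b_n,\bar a_n)$, and $b_n$ will force:
\begin{enumerate}[label=(\alph*)]
\item $\sigma_n(\bar s)=\sigma(\bar s)$, $\sigma_n[\bG\cap\bar\A_n]\sub\dot G$, and $C^N_\varepsilon(\ran\sigma_n)=C^N_\varepsilon(\ran\sigma)$,
\item $x_n\in e_n$ and $\sigma(x_n)\in C^N_\varepsilon(\sigma_n[e_n])$,
\item if $n>0$, then $e_{n-1}\sub e_n$, and $\sigma_n$ agrees with $\sigma_{n-1}$ on $e_{n-1}$.
\end{enumerate}
Given (a), any sufficiently large finite $e_n$ satisfies (b). So the subcompleteness of $\A_0$ starts the recursion.

For the next step, let $G'$ be $\A'_n$-generic with $(b_n,\bar a_n)\in G'$, and let $\bG'=\bG\cap\bar\A'_n$. As $\sigma_n$ fixes the conditions of $\Add^{\bN}$, it maps $\bG'$ into $G'$, and so it lifts to $\bN[\bG']$. In $V[G']$, apply the subcompleteness of $\A_{n+1}/G'$ to this lift, to the generic filter induced by $\bG$, and to the parameters $\bar s,e_n,\bG'$. We get a condition in the quotient and a name for an embedding. Let $\sigma_{n+1}$ be its restriction to $\bN$, which satisfies (a) by \eqref{eq:hull}. By the maximum principle, a single $b_{n+1}\le(b_n,\bar a_n)$ represents this condition for all such $G'$, and it has the required projection.

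Now $\seq{(b_n,\bar K_n)}{n<\omega}$ is a thread through $\seq{\bbC_n}{n<\omega}$. Let $G\sub\bbL$ be a generic filter containing it, and put $\sigma'=\bigcup_n\sigma_n\rest e_n$. Then $\sigma':\bN\prec N$ and $\sigma'(\bar s)=\sigma(\bar s)$. The $\varepsilon$-hull of $\ran\sigma'$ is included in that of $\ran\sigma$ by (a), and includes it by (b). The embedding $\sigma'$ maps each $\bG\cap\bar\A_n$ into $G$ and fixes the conditions of $\bar\K_n$, so it maps each $\bG\cap\bar\bbC_n$ into $G$. Thus, for a thread $\bar t\in\bG$, all coordinates of the thread $\sigma'(\bar t)\in V$ lie in $G$. A thread is the infimum of its coordinates, so $\sigma'(\bar t)\in G$.
\end{proof}

We now insert such limits into Jensen's iteration for $\SCFA$. As usual, $\SCFA^+$ is the version of the axiom in which the filter also has to interpret one given name for a stationary subset of $\omega_1$ as a stationary set. Given subsets $a_\eta$ of $\omega_1$, call a set $d$ of indices \emph{point-finite} if each $\beta<\omega_1$ lies in $a_\eta$ for only finitely many $\eta\in d$.

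\begin{theorem}\label{thm:ground}
If there is a supercompact cardinal, then in some forcing extension, $\CH$ and $\SCFA^+$ hold, and there are sets $a_\eta\sub\omega_1$, for $\eta<\omega_2$, such that:
\begin{enumerate}
\item If $Z\sub\omega_1$ is stationary, then $Z\cap a_\eta$ is stationary for all sufficiently large $\eta$.
\item Stationarily many $\delta<\omega_2$ have a point-finite cofinal subset of order type $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\CH$. Let $\kappa$ be supercompact, with Laver function $\ell$. We define an RCS iteration $\seq{\B_i}{i\le\kappa}$ with $\B_i\in V_\kappa$ for $i<\kappa$. Call $\delta$ a \emph{closure point} if it is inaccessible and $\B_i\in V_\delta$ for all $i<\delta$. Call a closure point $\delta<\kappa$ \emph{special} if $\ell(\delta)=(0,U)$ for a normal measure $U$ on $\delta$. Along with the construction, we prove:
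\begin{itemize}
\item[$(*)_j$] For every non-special $h<j$, $\B_h$ forces that $\B_j/\dot G_h$ is subcomplete.
\end{itemize}
Nothing is claimed about quotients over special stages.

Suppose that $\delta$ is a closure point and $(*)_j$ holds for $j<\delta$. Then these $\B_j$ preserve $\omega_1$, so direct limits are taken at $\delta$ and at all smaller points of cofinality $\omega_1$. Therefore $\B_\delta$ is $\delta$-c.c.\ (see \cite[Theorem 16.30]{Je}), and $\B_\delta=\bigcup_{j<\delta}\B_j$.

We let $\B_{i+1}=\E_i*\Col(\omega_1,\rho_i)$, where $\E_i$ is defined by cases.
\begin{itemize}
\item If $i$ is a closure point and $\ell(i)=(1,\dot\Q)$ for a $\B_i$-name $\dot\Q$ for a subcomplete forcing, then $\E_i=\B_i*\dot\Q$.
\item For every other non-special $i$, $\E_i=\B_i\times\Add$. Let $a_\eta$ be the Cohen set added by $\E_{\eta+1}$.
\item If $i$ is special, with measure $U$, then $\E_i=\Prk_U*\dot\bbL$. Here $\Prk_U$ is the Prikry forcing of $V$. If $\seq{c_n}{n<\omega}$ is the Prikry sequence, then $\bbL$ is the point-finite limit of the chain $\A_n=\B_{c_n+1}$, $\A'_n=\E_{c_n+1}$.
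\end{itemize}
In the last case, Prikry forcing does not change $V_i$, and every $\B_j$ with $j<i$ is a complete subalgebra of $\bbL$. Each maximal antichain of $\B_i$ in $V$ lies in some such $\B_j$. So $b\mapsto(1,\check b)$ is a complete embedding of $\B_i$ into $\E_i$, which we treat as an inclusion.

Let $\rho_i$ be the least cardinal above $i$ and $|\E_i|$ such that each instance of subcompleteness in $(*)_i$ is forced to be verified below $\rho_i$. Since verification is local and $V_\kappa\prec_{\Sigma_2}V$, we have $\rho_i<\kappa$. By Fact \ref{fact:J}(2), this choice ensures:
\begin{itemize}
\item[$(\dagger)$] If $h<i<\delta$, $h$ is non-special and $\delta$ is a closure point, then $\B_i/G_h$ is subcomplete in every forcing extension of $V[G_h]$ that has the same $V_\delta$ as $V[G_h]$.
\end{itemize}

We turn to the proof of $(*)_j$. Fix a non-special $h<j$, and let $W=V[G_h]$.

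\emph{Case 1: $j=i+1$, and $i$ is not special.} Use $(*)_i$ and Fact \ref{fact:J}(3).

\emph{Case 2: $j=i+1$, and $i$ is special.} As $\B_h$ is small, $\Prk_U$ is dense in the Prikry forcing of $W$ for the measure generated by $U$, so it is subcomplete in $W$. By the product lemma, $\E_i/G_h$ is $\Prk_U*(\dot\bbL/G_h)$. In $W[\vec c\,]$, fix $k$ with $c_k\ge h$. Then $\bbL/G_h$ is the inverse limit of the algebras $\bbC_n/G_h=(\A_n/G_h)\times\K_n$, for $n\ge k$. So it is the point-finite limit of the chain of quotients from $k$ on. By $(\dagger)$, $\A_k/G_h$ is subcomplete in $W[\vec c\,]$. The step from $\A'_n$ to $\A_{n+1}$ is a countably closed collapse followed by $\B_{c_{n+1}+1}/G_{c_n+2}$, so it too is subcomplete, by $(\dagger)$. Now Lemma \ref{lem:limit} and Fact \ref{fact:J}(3) apply.

\emph{Case 3: $j$ is a limit, but not a closure point.} There is a club $D\sub j$ of non-special ordinals with minimum $h$. Indeed, if $j$ is regular, then the closure points are bounded below $j$. If $j$ is singular, take a club of order type $\cf(j)$ above $h$ and $\cf(j)$ whose non-limit points are successor ordinals, and add $h$ to it. Fact \ref{fact:J}(4) applies in $W$ to $\seq{\B_i/G_h}{i\in D\cup\{j\}}$.

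\emph{Case 4: $j$ is a closure point.} Here the special ordinals may be stationary, so we add a club generically and then eliminate it. In $W$, let $\D$ consist of the closed bounded sets of non-special ordinals below $j$ with minimum $h$, ordered by end extension. Special ordinals above $h$ are inaccessible in $W$. So $\D$ is countably closed, and for $\gamma<j$, the conditions with maximum above $\gamma$ form a dense ${\le}\gamma$-closed set. Thus $\D$ has size $j$ and adds no sequences of length less than $j$.

Let $\P=\B_j/G_h$, and let $D$ be $\D$-generic over $W$. In $W[D]$, as in $W$, the algebra $\P$ is $j$-c.c., by the argument given above, and has density $j$. It is the RCS limit of $\seq{\B_i/G_h}{i\in D}$. By $(\dagger)$ and Fact \ref{fact:J}(4), $\P$ is subcomplete in $W[D]$.

Back in $W$, take a large $\theta$ which $\D$ forces to verify this. Let $\sigma,\bar s,\bG$ be given for $\P$, with $\D$ among the parameters. Choose $\bar D$ generic for $\bar\D$ over $\bN[\bG]$. The image of its filter under $\sigma$ has a lower bound, and we take $D$ generic below that bound. Then $\sigma$ lifts to $\bN[\bar D]\prec N[D]$, and $\bG$ is generic over $\bN[\bar D]$. Apply subcompleteness in $W[D]$, with parameters $\bar s,\bar D$, to get $p\in\P$. Whenever $G\ni p$ is generic over $W[D]$, the resulting embedding restricts to a $\sigma':\bN\prec N$ that satisfies Definition \ref{def:sc}; clause (3) follows from \eqref{eq:hull} with $\varepsilon=j$. By the chain condition, $\sigma'$ has a name in $W[D]$ that is coded by fewer than $j$ elements of $W$. This name is in $W$, so $\sigma'\in W[G]$. As $G$ can be chosen to contain any given extension of $p$, the condition $p$ forces over $W$ that such a $\sigma'$ exists. This completes the proof of $(*)_j$.

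Let $G$ be $\B_\kappa$-generic. Then $\CH$ holds and $\kappa=\omega_2$ in $V[G]$. The usual lifting argument gives $\SCFA^+$. Namely, given a name $\dot\Q$ for a subcomplete forcing, take a supercompactness embedding $\pi:V\to M$ with $\pi(\ell)(\kappa)=(1,\dot\Q)$, where $M$ is closed enough to see that $\dot\Q$ is subcomplete. Then $\pi(\B_\kappa)$ forces with $\dot\Q$ at stage $\kappa$. The remainder preserves stationary subsets of $\omega_1$, by $(*)$ in $M$ for $h=\kappa+1$. After lifting $\pi$, the pointwise image of the $\Q$-generic filter generates a filter as required for $\pi(\Q)$, and elementarity finishes the argument.

For (1), $Z$ lies in some $V[G_h]$ with $h<\kappa$. For $\eta\ge h$, $Z\cap a_\eta$ is stationary in $V[G_{\eta+1}][a_\eta]$ by Cohen genericity, and the rest of the iteration is subcomplete.

For (2), the special ordinals are stationary in $V$, since there is a $\pi$ such that $\pi(\ell)(\kappa)=(0,U)$ for a normal measure $U$ on $\kappa$. They remain stationary by the $\kappa$-c.c. The range of the Prikry sequence added at a special stage is point-finite, by the definition of $\bbL$.
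\end{proof}

\section{Bounded forcing axioms and the preservation of trees wider than the continuum}\label{sec:trees}

We start by finding out exactly which part of $\BSCFA(\cc^+)$ is expressed by tree preservation. The implication from (1) to (2) is the argument of \cite{FM,F}.

\begin{theorem}\label{thm:next}
The following are equivalent.
\begin{enumerate}
\item $\ATP(\cc^+)$.
\item $\BSCFA(\cc)$ holds, and $\BFA(\P,\cc^+)$ holds for every subcomplete $\P$ which forces that $(\cc^+)^V$ has uncountable cofinality.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu=\cc^+$, and assume (1). A subcomplete $\P$ adds no $\omega$-sequences in $\cc$, and if it keeps $\cf(\nu)$ uncountable, then it adds none in $\nu$. Let $\lambda$ be $\cc$ or $\nu$ accordingly, and let $\seq{A_\alpha}{\alpha<\omega_1}$ be maximal antichains of size at most $\lambda$. Consider the tree of those sequences in $\bigcup_{\alpha<\omega_1}\prod_{\beta<\alpha}A_\beta$ whose range has the finite intersection property. It has size at most $\lambda^\omega=\lambda$, and $\P$ adds a cofinal branch. So it has one in $V$, which generates the required filter.

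Assume (2). Let $T$ be a tree of height $\omega_1$ whose nodes are ordinals below $\nu$, and let a condition $p$ in a subcomplete forcing force that $\dot b$ is a cofinal branch. We may assume that $p$ decides whether $\cf(\nu)=\omega$. If it forces $\cf(\nu)>\omega$, apply the second half of (2) below $p$ to the antichains deciding the nodes of $\dot b$. Otherwise, extend $p$ so that for a fixed $\gamma<\nu$, it forces $\dot b\cap\gamma$ to be uncountable. Apply $\BSCFA(\cc)$ to the antichains deciding the $\alpha$th member of $\dot b\cap\gamma$ in the tree order. In both cases we obtain an uncountable chain in $T$.
\end{proof}

To show that the restriction on cofinalities cannot be removed, we need a way to preserve $\ATP(\infty)$. The following lemma is in the spirit of the theorem of \cite{KY1} that $\omega_2$-closed forcing preserves the proper forcing axiom. Note that decreasing $\omega$-sequences are not required to have lower bounds.

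\begin{lemma}\label{lem:pres}
Assume $\ATP(\infty)$. Let $\P$ be subcomplete and countably distributive, and suppose that every weakly decreasing $\omega_1$-sequence in $\P$ has a lower bound. Then $\P$ adds no $\omega_1$-sequences of ordinals and forces $\ATP(\infty)$.
\end{lemma}

\begin{proof}
By distributivity, every countable subset of a generic filter $G\sub\P$ that lies in $V[G]$ is in $V$ and has a lower bound in $G$.

Given $p$ and dense open sets $D_\xi$, for $\xi<\omega_1$, consider the tree of countable weakly decreasing sequences $\seq{p_\xi}{\xi<\alpha}$ below $p$ with $p_\xi\in D_\xi$. Forcing below $p$ adds a cofinal branch, so there is one in $V$. A lower bound of that branch lies in all $D_\xi$. This proves the first assertion.

Now let $\dot\Q$ name a subcomplete forcing. Let $p$ force that $\dot T$ is a tree of height $\omega_1$ on a subset of $\lambda$, and that some condition in $\dot\Q$ adds a cofinal branch to it. It suffices to find an extension of $p$ forcing that $\dot T$ has a cofinal branch. Let $T^*\in V$ be the tree of countable sequences $\seq{(p_\xi,t_\xi)}{\xi<\alpha}$ from $\P_{\le p}\times\lambda$ such that $p_\xi\le p_\zeta$ and $p_\xi\Vdash t_\zeta<_{\dot T}t_\xi$ whenever $\zeta<\xi$.

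Let $G\ni p$ be generic. In $V[G]$, choose $q_t\in G$ below $p$, by recursion on $t\in T$, so that $q_t\le q_s$ and $q_t\Vdash s<_{\dot T}t$ for all $s<_Tt$. Let $b$ be a cofinal branch of $T$ in a $\Q$-extension of $V[G]$. Each proper initial segment of $\seq{(q_{b(\xi)},b(\xi))}{\xi<\omega_1}$ is determined in $V[G]$ by a single node of $T$. It is countable, so it lies in $V$, and hence in $T^*$. Thus the subcomplete forcing $\P*\dot\Q$ adds a cofinal branch to $T^*$, and so there is one in $V$. A lower bound of its first coordinates forces that its second coordinates form an uncountable chain in $\dot T$.
\end{proof}

We will use the following form of the bounded forcing axioms.

\begin{fact}[{\cite[Theorem 1.3]{CS}, as stated in \cite[Section 2.2]{F}}]\label{fact:CS}
Assume $\BFA(\P,\lambda)$. Let $M$ be a transitive $\in$-structure of size $\lambda$ with at most $\omega_1$ additional predicates, and let $\varphi$ be a $\Sigma_1$-formula such that $\P$ forces $\varphi(\check M)$. Then there are a transitive $\bar M$ and a $j:\bar M\prec M$ such that $\varphi(\bar M)$ holds.
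\end{fact}

\begin{theorem}\label{thm:CH}
If there is a supercompact cardinal, then in some forcing extension, $\CH$ and $\ATP(\infty)$ hold and $\BFA(\Nm_{\omega_2},\omega_2)$ fails. In particular, $\BSCFA(\omega_2)$ fails there.
\end{theorem}

\begin{proof}
Let $V$ and $\vec a$ be as in Theorem \ref{thm:ground}, and let $S$ be the stationary set in part (2) of that theorem. For $\beta<\omega_1$, let
\[R_\beta=\{w\in\omega_2^{<\omega}\mid \beta\in a_{w(n)}\text{ for all }n<|w|\}.\]

We first show that $\mathcal R=\{R_\beta\mid\beta<\omega_1\}$ is catching in $V$. The axiom $\SCFA^+$ includes $\mathsf{MA}^+(\sigma\text{-closed})$, which implies that the nonstationary ideal on $\omega_1$ is precipitous \cite{FMS}. By \cite{GJM}, this means the following: if two players take turns in choosing a decreasing $\omega$-sequence of stationary sets, then the first has no strategy that guarantees an empty intersection. Let $W$ be $\omega_2$-splitting. Consider the strategy in which the first player builds a branch $\eta_0,\eta_1,\dots$ of $W$ on the side. Facing $Z$ (initially $\omega_1$), he picks the next $\eta_n$ so large that $Z\cap a_{\eta_n}$ is stationary, and he plays that set. Some play by this strategy has an ordinal $\beta$ in its intersection. The corresponding branch of $W$ is a branch of $R_\beta$.

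Now force with $\bbS_S$, and let $C$ be the generic club. This forcing is subcomplete by Corollary \ref{cor:sc}. It is countably distributive, as one sees by using a countable elementary submodel $X$ with $\sup(X\cap\omega_2)\in S$. A weakly decreasing $\omega_1$-sequence of conditions is either eventually constant, or the supremum of its union has cofinality $\omega_1$. In either case it has a lower bound. Since $\SCFA$ implies $\ATP(\infty)$, Lemma \ref{lem:pres} shows that $V[C]$ satisfies $\ATP(\infty)$ and has the same $H_{\omega_2}$ as $V$.

Next, $\mathcal R$ is still catching in $V[C]$. Let $p$ force that $\dot W$ is $\omega_2$-splitting. In $V$, recursively build an $\omega_2$-splitting tree $W'$ and conditions $p_w\le p$ for $w\in W'$, decreasing along branches, such that $p_w\Vdash w\in\dot W$ and $\max p_w$ exceeds the entries of $w$. By Lemma \ref{lem:catch}(1), there are $\beta$ and an $\omega_2$-splitting $U\sub W'\cap R_\beta$. Choose $\delta\in S$ such that for every $w\in U\cap\delta^{<\omega}$, we have $\max p_w<\delta$, and $w^\frown\eta\in U$ for unboundedly many $\eta<\delta$. Let $x$ be a branch of $U$ that is cofinal in $\delta$. Then $\bigcup_np_{x\rest n}\cup\{\delta\}$ is a condition, and it forces that $x$ is a common branch of $\dot W$ and $R_\beta$.

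Work in $V[C]$. Lemma \ref{lem:catch}(2) shows that after forcing with $\Nm_{\omega_2}$, no unbounded subset of the old $\omega_2$ is point-finite. Let $M\prec\langle H_{\omega_2},\in,C,\vec a\rangle$ have size $\omega_2$ and include $\omega_2$, and add a predicate for each singleton $\{\alpha\}$, $\alpha<\omega_1$. Then $M$ is transitive. Let $\varphi(M)$ be the $\Sigma_1$ statement that there is a surjection $e:\omega_1^M\to M\cap\mathrm{Ord}$ such that
\begin{itemize}
\item for some $x\in({}^\omega\omega_1)^M$, the set $\ran(e\circ x)$ is unbounded in $M\cap\mathrm{Ord}$, and
\item for no such $x$ is $\ran(e\circ x)$ point-finite.
\end{itemize}
Namba forcing adds no reals and gives the old $\omega_2$ cofinality $\omega$ and size $\omega_1$. So it forces $\varphi(M)$.

Suppose that $\BFA(\Nm_{\omega_2},\omega_2)$ holds, and let $j:\bar M\prec M$ be given by Fact \ref{fact:CS}. The range of $j$ includes $\omega_1$, so it is transitive, and $j$ is the identity. By $\CH$, ${}^\omega\omega_1\sub\bar M$. Thus $\varphi(\bar M)$ says that $\delta=\bar M\cap\mathrm{Ord}$ has cofinality $\omega$ and has no countable point-finite cofinal subset. In particular, $\delta<\omega_2$ and $\delta\notin S$. But $C$ is unbounded in $\delta$ by elementarity, so $\delta\in C$, and every member of $C$ of cofinality $\omega$ lies in $S$. This is a contradiction. The last assertion follows from Corollary \ref{cor:sc}.
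\end{proof}

When $\CH$ fails, no preparation of the ground model is needed. The forcing below is a version of Zapletal's \cite{Z} at a larger cardinal. Its levels are frozen, as in the forcing for regressive Kurepa trees in \cite{KY2}, so that a countability requirement survives all limits of chains.

\begin{theorem}\label{thm:notCH}
Assume $\ATP(\infty)$, and suppose that $\cc$ is regular and greater than $\omega_1$. Then there is a ${<}\cc$-closed forcing after which $\ATP(\infty)$ holds and $\BFA(\Nm_{\cc^+},\cc^+)$ fails. In particular, every model of $\MM$ has a forcing extension satisfying $2^\omega=\omega_2$, $\ATP(\infty)$ and $\neg\BSCFA(\omega_3)$.
\end{theorem}

\begin{proof}
Let $\mu=\cc$. Any ${<}\mu$-closed forcing preserves $\cc=\mu$, and it preserves $\ATP(\infty)$ by Lemma \ref{lem:pres}. So after adding a Cohen subset of $\mu$, we may assume $\mu^{<\mu}=\mu$. Let $\nu=\mu^+$.

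Given binary sequences $b_\eta$, which we call rows, say that $\beta$ \emph{marks} a set $x$ of indices if
\[\{b_\eta\rest\beta\mid\eta\in x\text{ and }b_\eta(\beta)=1\}\]
is infinite. A condition in $\T$ is a family $p=\seq{b^p_\eta}{\eta\in u^p}$ of rows of a common length $\delta^p<\mu$, where $u^p\sub\nu$ is nonempty and has size less than $\mu$, such that each countable $x\sub u^p$ is marked by only countably many $\beta<\delta^p$. Rows may be repeated. We let $q\le p$ if
\begin{itemize}
\item $u^p\sub u^q$, and $b^p_\eta\sub b^q_\eta$ for $\eta\in u^p$,
\item the restriction of each row of $q$ to $\delta^p$ is a row of $p$,
\item no $\beta\in[\delta^p,\delta^q)$ marks $u^p$ in $q$.
\end{itemize}
A condition can be extended by repeating a row at new indices, or by adding columns that each contain at most one $1$.

The union of a decreasing chain of limit length less than $\mu$ is a lower bound. We only have to check that a countable set $x$ of indices is marked countably often. If the length of the chain has uncountable cofinality, then $x\sub u^p$ for some $p$ in the chain, and nothing from $\delta^p$ on marks $x$. Otherwise, take a cofinal subchain $\seq{p_n}{n<\omega}$. The rows indexed by $x$, restricted to $\delta^{p_n}$, form a countable set of rows of $p_n$. So $x$ is marked only countably often below each $\delta^{p_n}$.

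Thus $\T$ is ${<}\mu$-closed. It is also $\nu$-c.c. For by the $\Delta$-system lemma, among any $\nu$ conditions there are two that have the same set of rows and agree on their common indices, and their union extends both. A generic filter $G$ yields rows $b_\eta:\mu\to2$ for all $\eta<\nu$. Every countable $x\sub\nu$ is included in $u^p$ for some $p\in G$, so
\begin{equation}\label{eq:marks}
\text{in $V[G]$, every countable subset of $\nu$ is marked only countably often.}
\end{equation}

For $\beta<\mu$, let $R_\beta$ be the tree of those $w\in\nu^{<\omega}$ for which the rows $b_{w(n)}$ all have value $1$ at $\beta$ and have pairwise distinct restrictions to $\beta$. We claim that for each $\beta_0<\mu$, the family $\{R_\beta\mid\beta_0\le\beta<\mu\}$ is catching in $V[G]$. Let $p_0$ force that $\dot W$ is $\nu$-splitting, where $\delta^{p_0}\ge\beta_0$. Recursively choose $\eta_n\notin u^{p_n}$ and $p_{n+1}\le p_n$ such that $p_{n+1}$ forces $\langle\eta_0,\dots,\eta_n\rangle\in\dot W$ and has distinct rows at $\eta_0,\dots,\eta_n$. Let $\beta=\sup_n\delta^{p_n}$. Form $q$ by adding to the union of the $p_n$ a column at $\beta$ that has value $1$ exactly on $\{\eta_n\mid n<\omega\}$. This is a condition, since each set acquires at most one more mark. It extends every $p_n$, because $u^{p_n}$ contains only finitely many $\eta_k$. So $q$ forces that $\seq{\eta_n}{n<\omega}$ is a common branch of $\dot W$ and $R_\beta$, which proves the claim.

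Work in $V[G]$. By Lemma \ref{lem:catch}(2), $\Nm_\nu$ forces that the range of its generic sequence $\dot c$ is marked by unboundedly many $\beta<\mu$. This forcing is subcomplete by Corollary \ref{cor:sc}, so it adds no $\omega$-sequences in $\mu=\cc$, and there are uncountably many such $\beta$. Choose names $\dot\beta_i$, for $i<\omega_1$, for an increasing sequence of them. Choose names $\dot m(i,k)$ for integers such that $\seq{\dot c(\dot m(i,k))}{k<\omega}$ is forced to be a branch of $R_{\dot\beta_i}$. The antichains deciding the values $\dot c(n)$, $\dot\beta_i$ and $\dot m(i,k)$ have size at most $\nu$, and there are $\omega_1$ of them. Our requirements on these values are conjunctions of statements that each involve finitely many of them. So a filter meeting the antichains would produce a countable set that is marked uncountably often, contradicting \eqref{eq:marks}.

For the last assertion, $\MM$ implies $2^\omega=\omega_2$ \cite{FMS}, and it implies $\SCFA$, hence $\ATP(\infty)$.
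\end{proof}

Since $\MM$ is consistent relative to a supercompact cardinal \cite{FMS}, this completes the proof of the main result. Some large cardinal assumption is needed for it, since Fuchs \cite{F} obtained $\mathsf{AD}^{L(\mathbb R)}$ as a lower bound for the consistency strength of $\ATP(\cc^{++})$. We do not claim that a supercompact cardinal is optimal, and our constructions do not address models in which the continuum is singular.

\end{document}
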